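\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\dee}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
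\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[The exponent $3/2$ in the Duffin--Schaeffer theorem]{The logarithmic exponent $3/2$ in the quantitative Duffin--Schaeffer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11J83. Secondary: 11K60, 11N35}

\begin{abstract}
Let $\psi:\N\to[0,1/2]$, let $N(\alpha;Q)$ count the reduced fractions $a/q$ with $q\le Q$ and $|\alpha-a/q|<\psi(q)/q$, and suppose that its mean value $\Psi=\Psi(Q)$ tends to infinity. Koukoulopoulos, Maynard and Yang showed that $N-\Psi\ll\Psi^{1/2+\eps}$ almost everywhere. We replace the factor $\Psi^\eps$ by a power of $\log\Psi$, and we obtain the error term $\Psi^{1/2}(\log\Psi)^{3/2+\eps}$ unless $\psi$ puts substantial mass on integers with abnormally many small prime factors. We also prove that the exponent $3/2$ is optimal. Indeed, we construct a function $\psi$, covered by this upper bound, for which the error exceeds $\Psi^{1/2}(\log\Psi)^{3/2-\eps}$ infinitely often for almost every $\alpha$.
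\end{abstract}

\maketitle

\section{Introduction}

Let $\psi:\N\to[0,1/2]$. When $\psi$ is non-increasing, Khintchine's theorem says that the inequality
\begin{equation}\label{eq:approx}
\Big|\alpha-\frac aq\Big|<\frac{\psi(q)}q
\end{equation}
has infinitely many solutions for almost all $\alpha$ exactly when $\Psi_1(Q)=2\sum_{q\le Q}\psi(q)$ is unbounded. In that case the work of Erd\H os and Schmidt \cite{Schmidt} counts the solutions with $q\le Q$: their number is almost always $\Psi_1+O(\Psi_1^{1/2}(\log\Psi_1)^{2+\eps})$, see \cite[Theorem 4.1]{Harman}. For pairwise independent events, the same method gives the exponent $3/2+\eps$ on the logarithm \cite[Lemma 1.5]{Harman}.

Without monotonicity one has to work with reduced fractions, as Duffin and Schaeffer \cite{DS} discovered. Let $N(\alpha;Q)$ be the number of coprime pairs $(a,q)\in\Z\times\N$ with $q\le Q$ that satisfy \eqref{eq:approx}, and let
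\[
\Psi(Q)=2\sum_{q\le Q}\frac{\phi(q)\psi(q)}q .
\]
Suppose that $\Psi(Q)\to\infty$. The Duffin--Schaeffer conjecture, proved by Koukoulopoulos and Maynard \cite{KM}, asserts that $N(\alpha;Q)\to\infty$ almost everywhere. Aistleitner, Borda and Hauke \cite{ABH} turned this into an asymptotic formula with a saving of any power of $\log\Psi$, and Hauke, Vazquez Saez and Walker \cite{HVW} saved $\exp((\log\Psi)^{1/2-\eps})$. Koukoulopoulos, Maynard and Yang \cite{KMY} reached
\begin{equation}\label{eq:KMY}
N(\alpha;Q)=\Psi(Q)+O_\eps\big(\Psi(Q)^{1/2+\eps}\big),
\end{equation}
and they noted that the exponent $1/2$ cannot be lowered. Vazquez \cite{Vazquez} found a second proof of \eqref{eq:KMY}, and the estimates of \cite{KMY} are quoted as the sharpest available in the recent paper \cite{HM}.

We study the factor that is hidden in $\Psi^\eps$. Let $\Omega(q;y)$ be the number of prime factors $p\le y$ of $q$, counted with multiplicity. For $Z\ge16$, put
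\[
\varpi(q;Z)=\min\Big\{\big(1+\Omega(q;Z^{\log\log Z})\big)^8,\ (\log Z)^3\Big\},
\]
and define
\[
\Psi^*(Q)=2\sum_{q\le Q}\frac{\phi(q)\psi(q)}q\,\varpi\big(q;16+\Psi(q)\big).
\]

\begin{theorem}\label{thm:upper}
Let $\psi:\N\to[0,1/2]$ be any function with $\Psi(Q)\to\infty$. For almost all $\alpha\in\R$, and for $Q\ge Q_0(\alpha,\psi)$, we have
\[
N(\alpha;Q)=\Psi(Q)+O\Big(\Psi^*(Q)^{1/2}\big(\log\Psi(Q)\big)^{3/2}\big(\log\log\Psi(Q)\big)^2\Big),
\]
with an absolute implied constant.
\end{theorem}

We always have $\Psi^*\ll\Psi(\log\Psi)^3$. Hence Theorem \ref{thm:upper} improves \eqref{eq:KMY} for every $\psi$, with $(\log\Psi)^{3+\eps}$ in place of $\Psi^\eps$. Usually it gives much more. A typical integer $q$ has $\Omega(q;Z^{\log\log Z})\ll\log\log Z$. Suppose only that $\Omega(q;Z^{\log\log Z})\le(\log Z)^{o(1)}$ on the support of $\psi$, where $Z=16+\Psi(q)$, or more generally that $\Psi^*\le\Psi(\log\Psi)^{o(1)}$. Then
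\begin{equation}\label{eq:32}
N(\alpha;Q)=\Psi(Q)+O\big(\Psi(Q)^{1/2}(\log\Psi(Q))^{3/2+\eps}\big).
\end{equation}
This hypothesis asks for no regularity of $\psi$ and no rate of divergence, and it ignores the large prime factors of $q$. Our second theorem shows that \eqref{eq:32} is best possible.

\begin{theorem}\label{thm:lower}
There are a constant $c>0$ and a function $\psi:\N\to[0,1/2]$, with $\Psi^*(Q)=\Psi(Q)\to\infty$, such that for almost all $\alpha\in\R$ the inequality
\[
\big|N(\alpha;Q)-\Psi(Q)\big|\ge c\,\frac{\Psi(Q)^{1/2}(\log\Psi(Q))^{3/2}}{(\log\log\Psi(Q))^{5/2}}
\]
holds for infinitely many $Q$.
\end{theorem}

Thus Theorem \ref{thm:upper} is sharp up to a power of $\log\log\Psi$. In particular, there is no law of the iterated logarithm for general $\psi$, and no error term $\Psi^{1/2}(\log\Psi)^\theta$ with $\theta<3/2$ is admissible in \eqref{eq:KMY}.

\begin{rem*}
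We have not been able to decide whether \eqref{eq:32} holds for every $\psi$. The case left open is that in which $\psi$ gives substantial mass to integers having at least a fixed power of $\log\Psi$ prime factors below $\Psi^{\log\log\Psi}$.
\end{rem*}

\subsection*{Notation}
Lebesgue measure is denoted by $\lambda$. Variances, covariances and $L^2$ norms of functions of $\alpha$ are taken over $\T=\R/\Z$. We write $e(x)=e^{2\pi ix}$, and $\{x\}$ is the fractional part of $x$. The letter $p$ is reserved for primes, and $\Omega(q)$ and $\omega(q)$ count the prime factors of $q$ with and without multiplicity. An integer is \emph{$y$-smooth} if all its prime factors are $\le y$, and \emph{$y$-rough} if they are all $>y$. Finally, $c_q(n)=\sum_{d\mid\gcd(q,n)}d\mu(q/d)$ is the Ramanujan sum.

\section{Proof outline}

Let $\CA_q$ be the set of $\alpha\in\T$ that satisfy \eqref{eq:approx} for some $a$ coprime to $q$. Since $\psi\le1/2$, we have
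\[
N(\alpha;Q)=\sum_{q\le Q}\un_{\CA_q}(\alpha)\qquad\text{and}\qquad\lambda(\CA_q)=\frac{2\phi(q)\psi(q)}q .
\]
Theorem \ref{thm:upper} is a consequence of the following variance bound.

\begin{theorem}\label{thm:variance}
Let $Z\ge16$, and let $\CS\subset\N$ be a finite set with $\sum_{q\in\CS}\lambda(\CA_q)\le Z^3$. Then
\[
\Var\Big(\sum_{q\in\CS}\un_{\CA_q}\Big)\ll1+(\log\log Z)^2\sum_{q\in\CS}\lambda(\CA_q)\varpi(q;Z).
\]
\end{theorem}

In \cite{ABH,KMY}, the overlaps $\lambda(\CA_q\cap\CA_r)$ are bounded one at a time. We exploit cancellation among the covariances, in two ways.

The first is to replace $\psi$ by $t\psi$ and to integrate over all $t>0$ against a suitable power of $t$. Every off-diagonal covariance then has a non-positive integral. A variance is never negative, so the sum of these covariances cannot be very negative for any $t$. It therefore cannot be very positive for many $t$. This gives the bound with the weight $(\log Z)^3$, as well as a bilinear inequality that controls the large primes. Averages over rescalings of $\psi$ were used earlier, for a different purpose, in the work on extra divergence \cite{BHHV,ALMTZ}.

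The second is a reflection. The mean square of $\sum_qa_qc_q(n)$ over $n\le N$ is a quadratic form whose entries are divisor sums. Passing to the complementary divisor shows that this form and a similar one, of length $qr/N$, add up to a nearly diagonal form. After a suitable smoothing both are positive semidefinite, so both are bounded. The change of length is reminiscent of Heath-Brown's quadratic large sieve \cite{HB}. The errors in this argument are exponential in the number $R$ of small prime factors, but the final loss is only a power of $R$. We use the estimates of \cite{KMY} just once, to discard a negligible set of pairs.

For Theorem \ref{thm:lower}, we begin as in the counterexample of \cite{DS}. The set of $\alpha$ for which $\ell\alpha$ lies within $1/4$ of an integer is the disjoint union of the sets $\CA_q$ with $q\mid\ell$ and $\psi(q)=q/(4\ell)$. By prescribing large prime factors of $\ell$, we can move almost all of its mass to denominators in a chosen range far below $\ell$. In this way such sets can be made to enter $N(\alpha;Q)$ in \emph{any} order. We then construct frequencies $\ell$, and an order, for which the Rademacher--Menshov inequality is almost attained on a set of the right measure.

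\section{Structure of the paper}

Section \ref{sec:ae} derives Theorem \ref{thm:upper} from Theorem \ref{thm:variance}, and Section \ref{sec:reduction} reduces the latter to Propositions \ref{prop:all} and \ref{prop:few}. Section \ref{sec:overlap} contains an exact formula for the covariances and its average over dilations. From these, Proposition \ref{prop:all} follows in Section \ref{sec:all}. The reflection argument is in Section \ref{sec:sieve}. We apply it in Section \ref{sec:fewprimes} to denominators with few prime factors, and in Section \ref{sec:few} we incorporate the large primes and prove Proposition \ref{prop:few}. Section \ref{sec:optimal}, which can be read independently, proves Theorem \ref{thm:lower}.

\section{Proof of Theorem \ref{thm:upper} assuming Theorem \ref{thm:variance}}\label{sec:ae}

We use the dyadic argument of \cite[Lemma 1.5]{Harman}. Let $k$ be large and let $Z=2^{k/2}$. If $2^k<\Psi^*(q)\le2^{k+1}$, then $2^k/k^3\ll\Psi(q)\le2^{k+1}$. Hence $Z\le\Psi(q)\le Z^3$, and
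\[
\varpi(q;Z)\le\varpi(q;16+\Psi(q))\ll k^3 .
\]
For each $0\le s\le\lceil k/2\rceil$, cut $(2^k,2^{k+1}]$ into $2^s$ half-open intervals $I$ of equal length, and put
\[
\Delta_I=\sum_{q:\ \Psi^*(q)\in I}\big(\un_{\CA_q}-\lambda(\CA_q)\big).
\]
The integers $q$ in this sum contribute at most $|I|+O(k^3)\ll|I|$ to $\Psi^*$. So Theorem \ref{thm:variance} gives $\|\Delta_I\|_2^2\ll|I|(\log k)^2$, and the sum over all these intervals is $\ll2^kk(\log k)^2$. By Markov's inequality,
\begin{equation}\label{eq:markov}
\sum_I\Delta_I(\alpha)^2\le2^kk^2(\log k)^4
\end{equation}
outside a set of measure $O(1/(k(\log k)^2))$. By the Borel--Cantelli lemma, almost every $\alpha$ satisfies \eqref{eq:markov} for all large $k$.

If $y$ is an endpoint of one of our intervals, then $(2^k,y]$ is a disjoint union of at most $k$ of them. The Cauchy--Schwarz inequality and \eqref{eq:markov} give
\[
\Big|\sum_{q:\ 2^k<\Psi^*(q)\le y}\big(\un_{\CA_q}(\alpha)-\lambda(\CA_q)\big)\Big|\le2^{k/2}k^{3/2}(\log k)^2 .
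\]
Between consecutive endpoints $\Psi$ grows by $O(2^{k/2})$, and $N(\alpha;\cdot)$ is monotonic. So the same bound holds, up to a constant, for every $y\in(2^k,2^{k+1}]$. Summing over $k$ and noting that $\log\Psi^*\sim\log\Psi$ proves Theorem \ref{thm:upper}.

\section{Reduction to two propositions}\label{sec:reduction}

In both propositions, $\CS\subset\N$ is finite, $Z\ge16$, and $m=\sum_{q\in\CS}\lambda(\CA_q)\le Z^3$. We assume, as we may, that $\psi>0$ on $\CS$.

\begin{proposition}\label{prop:all}
We have $\Var(\sum_{q\in\CS}\un_{\CA_q})\ll m(\log Z)^3$.
\end{proposition}

\begin{proposition}\label{prop:few}
Let $Z$ be sufficiently large and let $1\le R\le\log Z$. If $\Omega(q;Z^{\log\log Z})\le R$ for all $q\in\CS$, then
\[
\Var\Big(\sum_{q\in\CS}\un_{\CA_q}\Big)\ll mR^8\log\log Z+1/Z .
\]
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{thm:variance}]
Proposition \ref{prop:all} settles the case of bounded $Z$. For large $Z$, apply it to the set of $q\in\CS$ with $\varpi(q;Z)=(\log Z)^3$. Sort the other $q$ into the classes
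\[
R/2<1+\Omega(q;Z^{\log\log Z})\le R,
\]
where $R\le\log Z$ is a power of $2$. In each class $\varpi(q;Z)\asymp R^8$, and Proposition \ref{prop:few} applies. There are $O(\log\log Z)$ classes, so the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Overlap identities}\label{sec:overlap}

Define numbers $\gamma_{q,r}(d)$, supported on the divisors of $\operatorname{lcm}(q,r)$, and a Dirichlet polynomial $G_s(q,r)$ by
\[
c_q(n)c_r(n)=\sum_{d\mid n}d\,\gamma_{q,r}(d),\qquad G_s(q,r)=\sum_d\gamma_{q,r}(d)d^s .
\]
By multiplicativity, $G_s(q,r)$ is the product over all primes $p$ of $G_s(p^i,p^j)$, where $p^i\|q$ and $p^j\|r$. For $i\ge1$ we have $c_{p^i}(n)=p^i\un_{p^i\mid n}-p^{i-1}\un_{p^{i-1}\mid n}$. Therefore $G_s(1,1)=1$ and
\begin{equation}\label{eq:local}
G_s(p^i,p^j)=\begin{cases}\phi(p^i)\big(p^{js}-p^{(j-1)s}\big)&\text{if }0\le i<j,\\ (p^i-2p^{i-1})p^{is}+p^{i-1}p^{(i-1)s}&\text{if }i=j\ge1.\end{cases}
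\end{equation}
It follows that $G_0(q,r)=\un_{q=r}\phi(q)$ and that
\begin{equation}\label{eq:abs}
\sum_d|\gamma_{q,r}(d)|\le2^{\omega(qr)}\gcd(q,r).
\end{equation}
For $\eta>0$ it also follows that $G_\eta(q,r)\ge0$ and that
\begin{equation}\label{eq:abs-eta}
\sum_d|\gamma_{q,r}(d)|d^\eta=G_\eta(q,r)\prod_{p\mid qr/\gcd(q,r)^2}\frac{1+p^{-\eta}}{1-p^{-\eta}} .
\end{equation}
Lastly, if $\eta<1$ and $qr$ is $y$-smooth, then the definition of $\gamma_{q,r}$ gives
\begin{equation}\label{eq:psd}
\sum_{n\ y\text{-smooth}}\frac{c_q(n)c_r(n)}{n^{1-\eta}}=G_\eta(q,r)\prod_{p\le y}(1-p^{\eta-1})^{-1}.
\end{equation}
In particular, the kernel $G_\eta$ is positive semidefinite.

By a \emph{test function} we mean an even, non-negative, compactly supported step function on $\R$. For a test function $f$ and $t>0$, let
\[
S_{q,t}f(\alpha)=\sum_{\substack{a\in\Z\\ \gcd(a,q)=1}}f\Big(\frac{\alpha-a/q}t\Big).
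\]
If $f=\un_{(-\delta,\delta)}$ with $\delta=\psi(q)/q$, then $S_{q,1}f=\un_{\CA_q}$. For large $t$ the summands may overlap, and they are then counted with multiplicity.

\begin{lemma}[Exact covariance]\label{lem:cov}
Let $f_1,f_2$ be test functions, let $h=f_1*f_2$, and let
\[
E_h(t)=2\int_0^\infty h'(z)\{tz\}\dee z .
\]
Then
\[
\Cov(S_{q,t}f_1,S_{r,t}f_2)=t\Big(\un_{q=r}\phi(q)h(0)+\sum_d\gamma_{q,r}(d)E_h(dt)\Big).
\]
If $f_1=\un_{(-\delta,\delta)}$ and $f_2=\un_{(-\delta',\delta')}$, then
\begin{equation}\label{eq:E}
|E_h(t)|\le4\min\{\delta,\ \delta',\ t\delta\delta'\}.
\end{equation}
\end{lemma}

\begin{proof}
By rescaling, it is enough to prove the identity for $t=1$. The $n$-th Fourier coefficient of $S_{q,1}f_1$ is $c_q(n)\hat f_1(n)$. The function $h$ is even, continuous, piecewise linear and compactly supported. By Parseval's identity and Poisson summation, the covariance is
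\[
\sum_{n\ne0}c_q(n)c_r(n)\hat h(n)=\sum_d\gamma_{q,r}(d)\Big(\sum_{j\in\Z}h(j/d)-d\int_\R h\Big).
\]
We have $\sum_{j\ge1}h(j/d)=-\int_0^\infty h'(z)\lfloor dz\rfloor\dee z$ and $\int_0^\infty h=-\int_0^\infty h'(z)z\dee z$. So the expression in parentheses equals $h(0)+E_h(d)$, and the identity follows from the value of $G_0(q,r)$.

In the case of intervals, $h'\le0$ on $(0,\infty)$, $h(0)=2\min\{\delta,\delta'\}$ and $\int_\R h=4\delta\delta'$. Since $0\le\{tz\}\le\min\{1,tz\}$, we obtain \eqref{eq:E}.
\end{proof}

\begin{lemma}[Averaging over dilations]\label{lem:dilation}
Let $(f_q)_{q\in\CS}$ be a finite family of test functions, and put
\[
F_t=\sum_qS_{q,t}f_q,\qquad m_1=\sum_q\phi(q)\int_\R f_q,\qquad m_2=\sum_q\phi(q)\int_\R f_q^2 .
\]
For $0<\eta\le1/2$, and with $x_+=\max\{x,0\}$, we have
\[
\int_0^\infty\Big(\frac{\Var F_t}t-m_2\Big)_+\frac{\mathrm dt}{t^{1+\eta}}+\sum_{q,r}G_\eta(q,r)\int_0^\infty(f_q*f_r)(z)\frac{\mathrm dz}{z^{1-\eta}}\ll\frac{m_2^{1-\eta}m_1^{2\eta}}\eta .
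\]
\end{lemma}

\begin{proof}
Let $K(t)=t^{-1}\Var F_t-m_2$. By Lemma \ref{lem:cov},
\[
K(t)=\sum_{q,r}\sum_d\gamma_{q,r}(d)E_{f_q*f_r}(dt).
\]
Put $\kappa=2\eta\int_0^\infty\{x\}x^{-1-\eta}\dee x$, so that $\kappa\gg1$. Fubini's theorem and an integration by parts give
\[
\int_0^\infty E_h(dt)\frac{\mathrm dt}{t^{1+\eta}}=\frac\kappa\eta\,d^\eta\int_0^\infty h'(z)z^\eta\dee z=-\kappa d^\eta\int_0^\infty h(z)\frac{\mathrm dz}{z^{1-\eta}},
\]
and all the integrals converge absolutely. (This is a case of M\"untz's formula \cite[\S2.11]{Titchmarsh}.) Hence
\begin{equation}\label{eq:muntz}
\int_0^\infty K(t)\frac{\mathrm dt}{t^{1+\eta}}+\kappa\sum_{q,r}G_\eta(q,r)\int_0^\infty(f_q*f_r)(z)\frac{\mathrm dz}{z^{1-\eta}}=0 .
\end{equation}
Since $\Var F_t\ge0$, we have $K(t)\ge-m_2$. Since $F_t$ is a sum of non-negative terms, $\int_\T F_t^2\ge tm_2$. Its mean value is $tm_1$, so we also have $K(t)\ge-tm_1^2$. The negative part of $K$ therefore contributes to \eqref{eq:muntz} at most
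\[
\int_0^\infty\min\{m_2,tm_1^2\}\frac{\mathrm dt}{t^{1+\eta}}=\frac{m_2^{1-\eta}m_1^{2\eta}}{\eta(1-\eta)}
\]
in absolute value. As $G_\eta\ge0$, the lemma follows.
\end{proof}

For a finitely supported $b:\N\to\R_{\ge0}$, write $\|b\|_\eta^2=\sum_{q,r}G_\eta(q,r)b(q)b(r)$. Take $f_q=b(q)\un_{(-1,1)}$ in Lemma \ref{lem:dilation}. Then $f_q*f_r\ge b(q)b(r)$ on $[0,1]$, and we obtain the bilinear inequality
\begin{equation}\label{eq:bilinear}
\|b\|_\eta^2\ll\Big(\sum_q\phi(q)b(q)^2\Big)^{1-\eta}\Big(\sum_q\phi(q)b(q)\Big)^{2\eta},
\end{equation}
uniformly for $0<\eta\le1/2$.

\section{Proof of Proposition \ref{prop:all}}\label{sec:all}

Let $\delta_q=\psi(q)/q$, let $F_t=\sum_{q\in\CS}S_{q,t}\un_{(-\delta_q,\delta_q)}$, and let $X(x)=F_{e^x}-e^xm\in L^2(\T)$. We must bound $\|X(0)\|_2$.

Apply Lemma \ref{lem:dilation} with $\eta=1/\log Z$, first to the functions $\un_{(-\delta_q,\delta_q)}$ and then to the indicators of the sets $\{\delta_q\le|z|<e^\sigma\delta_q\}$, where $0<\sigma\le1$. In the second case $m_1=m_2\le2\sigma m$. Since $m^\eta\ll1$, we get
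\begin{equation}\label{eq:increments}
\int_{-1}^1\|X(x)\|_2^2\dee x\ll m\log Z,\qquad\int_{-1}^1\|X(x+\sigma)-X(x)\|_2^2\dee x\ll\sigma m\log Z .
\end{equation}
Put $Y_\sigma=\sigma^{-1}\int_0^\sigma X(x)\dee x$. Then
\[
Y_{2\sigma}-Y_\sigma=\frac1{2\sigma}\int_0^\sigma\big(X(x+\sigma)-X(x)\big)\dee x .
\]
By \eqref{eq:increments} and the Cauchy--Schwarz inequality, $\|Y_1\|_2^2$ and $\|Y_{2\sigma}-Y_\sigma\|_2^2$ are $O(m\log Z)$.

Now let $\sigma\le1/2$. If $0\le x\le\sigma$ and $-\sigma\le y\le0$, then $0\le F_{e^x}-F_1\le F_{e^{y+2\sigma}}-F_{e^y}$ pointwise. Hence
\[
|Y_\sigma-X(0)|\le|X(y+2\sigma)-X(y)|+O(\sigma m).
\]
We square, integrate over $\T$, and average over $y$. By \eqref{eq:increments},
\[
\|Y_\sigma-X(0)\|_2^2\ll m\log Z+\sigma^2m^2 .
\]
Choose $\sigma=2^{-j}\asymp Z^{-2}$. The chain $Y_1,Y_{1/2},\dots,Y_\sigma,X(0)$ has $O(\log Z)$ steps, so $\|X(0)\|_2\ll(m\log Z)^{1/2}\log Z$. This is Proposition \ref{prop:all}.

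\section{A large sieve inequality for Ramanujan sums}\label{sec:sieve}

\begin{lemma}[A self-reciprocal weight]\label{lem:weight}
There is a function $w_0(y)\asymp e^{-|y|/10}$ on $\R$ such that, if
\[
w(y)=\frac1{\sqrt\pi}\int_\R w_0(y-z)e^{-z^2}\dee z\qquad\text{and}\qquad W(y)=\sum_{j\ge1}\frac{w(y+\log j)}j,
\]
then $W(y)+W(-y)=1$ for all $y$. In particular, $0\le W\le1$.
\end{lemma}

\begin{proof}
Let $k(y)$ be the multiple of $1/\cosh(y/10)$ with integral $1$. Then $|k'|,|k''|\le k/10$, and $k(y-\log u)\le u^{1/10}k(y)$ for $u\ge1$. Set
\[
w_0(y)=\sum_{j\ge1}\frac{k'(y-\log j)}j .
\]
The corresponding integral is $\int_1^\infty k'(y-\log u)\dee u/u=k(y)$. The sum differs from it by at most the total variation of the integrand, which is at most $\frac15k(y)\int_1^\infty u^{-19/10}\dee u\le k(y)/4$. Thus $w_0\asymp k$.

Let $\tilde k(s)=\int_\R k(y)e^{-sy}\dee y$, which is an even function. We have
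\[
\int_\R w(y)e^{-sy}\dee y=s\zeta(1+s)\tilde k(s)e^{s^2/4}.
\]
This holds for $0<\Re s<1/10$ by termwise integration, and then for $|\Re s|<1/10$ by analytic continuation. By inversion,
\[
W(y)=\frac1{2\pi i}\int_{(-1/20)}\Phi(s)e^{sy}\dee s,\qquad\text{where}\quad\Phi(s)=s\zeta(1+s)\zeta(1-s)\tilde k(s)e^{s^2/4}.
\]
The function $\Phi$ is odd, so $-W(-y)$ is the same integral taken over the line $\Re s=1/20$. The only pole between the two lines is at $s=0$, and it has residue $-1$.
\end{proof}

We shall repeatedly use the following bounds, valid when $\Omega(q)\le R$:
\begin{equation}\label{eq:gcd}
\sum_{r\le x}\gcd(q,r)\le\sum_{g\mid q}g\cdot\frac xg\le2^Rx\qquad\text{and}\qquad q\le2^R\phi(q).
\end{equation}

\begin{lemma}[Rough moduli]\label{lem:rough}
Let $R,U,N\ge1$ and $T_0=2^{8R}$. Let $a_q$ be complex numbers supported on $T_0$-rough integers $q\in[U,2U]$ with $\Omega(q)\le R$. Then
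\[
\sum_{1\le n\le N}\Big|\sum_qa_qc_q(n)\Big|^2\ll N\sum_q\phi(q)|a_q|^2 .
\]
\end{lemma}

\begin{proof}
On the support we have $\phi(q)\asymp U$, because $R/T_0$ is small. For $q,r$ in the support and $x\in\R$, let
\[
B_x(q,r)=\sum_{n\ge1}\frac{c_q(n)c_r(n)}n\,w(\log n-x)=\sum_d\gamma_{q,r}(d)W(\log d-x).
\]
Write $g=\gcd(q,r)$ and $\ell=qr/g^2$. We claim that
\begin{equation}\label{eq:reflection}
B_x(q,r)+(-1)^{\Omega(qr)}B_{\log(qr)-x}(q,r)=q\un_{q=r}+O\Big(4^Rg\Big(\frac R{T_0}+\un_{\mu(\ell)=0}\Big)\Big).
\end{equation}
If $\mu(\ell)=0$, this follows from \eqref{eq:abs}. Suppose that $\ell$ is square-free, so that only the cases $j=i$ and $j=i+1$ of \eqref{eq:local} occur. Replace these local factors by $p^{i(1+s)}$ and $p^{i(1+s)}(p^s-1)$, respectively. This changes the coefficients of each factor by at most $3p^{i-1}$ in total, and the product becomes $g\sum_{k\mid\ell}\mu(\ell/k)(gk)^s$. There are at most $2R$ factors, so
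\[
B_x(q,r)=g\sum_{k\mid\ell}\mu(\ell/k)W(\log(gk)-x)+O(4^RgR/T_0).
\]
Now use this formula with $\log(qr)-x$ in place of $x$, and substitute $\ell/k$ for $k$. Since $\mu(\ell)=(-1)^{\Omega(qr)}$, we find that
\[
(-1)^{\Omega(qr)}B_{\log(qr)-x}(q,r)=g\sum_{k\mid\ell}\mu(\ell/k)W(x-\log(gk))+O(4^RgR/T_0).
\]
Adding the two formulas and using Lemma \ref{lem:weight} proves \eqref{eq:reflection}.

Next, the matrix formed by the absolute values of the right-hand side of \eqref{eq:reflection} has operator norm $O(U)$. Indeed, by \eqref{eq:gcd} the matrix $(\gcd(q,r))$ has row and column sums $O(2^RU)$. If we keep only the entries for which $p^2\mid r/g$ for some $p>T_0$, the sums over $r$ drop to $O(2^RU/T_0)$. The entries with $p^2\mid q/g$ form the transposed matrix. Schur's test thus bounds the norm by
\[
O\big(U+8^RU(R/T_0+T_0^{-1/2})\big)=O(U).
\]

Multiply \eqref{eq:reflection} by $a_q\overline{a_r}e^{-\log^2(q/r)}$ and sum over $q$ and $r$. The second term on the left makes a non-negative contribution. This is because $w_0\ge0$ and, for every real $y$,
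\[
w(y-\log(qr))e^{-\log^2(q/r)}=\frac1{\sqrt\pi}\int_\R w_0(y-z)e^{-(z-2\log q)^2/2}e^{-(z-2\log r)^2/2}\dee z .
\]
Consequently,
\[
\sum_{q,r}a_q\overline{a_r}B_x(q,r)e^{-\log^2(q/r)}\ll U\sum_q|a_q|^2 .
\]
With $y_q=\log(q/U)\in[0,1]$, we have $e^{-\log^2(q/r)}=e^{-y_q^2}e^{-y_r^2}\sum_{j\ge0}(2y_qy_r)^j/j!$. The kernel $B_x$ is positive semidefinite, so we may discard the terms with $j\ge1$. Replacing $a_q$ by $a_qe^{y_q^2}$, we arrive at
\[
\sum_{q,r}a_q\overline{a_r}B_x(q,r)\ll U\sum_q|a_q|^2 .
\]
Finally, take $x=\log N$ and note that $w(\log(n/N))/n\gg1/N$ for $1\le n\le N$.
\end{proof}

\begin{lemma}[General moduli]\label{lem:sieve}
Let $R,U,N\ge1$, and let $a_q$ be supported on integers $q\in[U,2U]$ with $\Omega(q)\le R$. Then
\[
\sum_{1\le n\le N}\Big|\sum_qa_qc_q(n)\Big|^2\ll R^3N\sum_q\phi(q)|a_q|^2 .
\]
\end{lemma}

\begin{proof}
Let $T_0=2^{8R}$. Write $q=q_0q_1$ and $n=n_0n_1$, where $q_0,n_0$ are $T_0$-smooth and $q_1,n_1$ are $T_0$-rough. Then $c_q(n)=c_{q_0}(n_0)c_{q_1}(n_1)$. Since $q_0\le2^{8R^2}$, we may confine $q_1$ to one dyadic interval at the cost of a factor $O(R^2)$. For each $n_0\le N$, extend the sum to all $n_1\le N/n_0$ and apply Lemma \ref{lem:rough}. This gives the bound
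\[
\ll N\sum_{q_1}\phi(q_1)\sum_{n_0\ T_0\text{-smooth}}\frac1{n_0}\Big|\sum_{q_0}a_{q_0q_1}c_{q_0}(n_0)\Big|^2 .
\]
By \eqref{eq:psd} with $\eta=0$ and Mertens' theorem, this is $\ll N(\log T_0)\sum_q\phi(q)|a_q|^2$.
\end{proof}

\section{Denominators with few prime factors}\label{sec:fewprimes}

The radii in the next lemma are unrestricted, which will be important in Section \ref{sec:few}.

\begin{lemma}\label{lem:few}
Let $R\ge1$, let $\CS$ be a finite set of integers $u$ with $\Omega(u)\le R$, and let $\delta_u>0$ for $u\in\CS$. Put $H_u=S_{u,1}\un_{(-\delta_u,\delta_u)}$. Then
\[
\Var\Big(\sum_{u\in\CS}H_u\Big)\ll R^6\sum_{u\in\CS}\phi(u)\delta_u .
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:cov} and \eqref{eq:abs} give
\begin{equation}\label{eq:pointwise}
|\Cov(H_u,H_v)|\ll4^R\gcd(u,v)\min\{\delta_u,\delta_v\}.
\end{equation}
Divide $\CS$ into cells, the cell $(i,j)$ being defined by $2^i\le u<2^{i+1}$ and $2^j\le\delta_u<2^{j+1}$. Call the cells $(i,j)$ and $(i',j')$ \emph{close} if $|i-i'|\le4R$ and $|j-j'|\le8R$. If $u$ and $v$ lie in cells that are not close then, possibly after interchanging them, either $v\ll2^{-4R}u$, or else $v\ll2^{4R}u$ and $\delta_v\ll2^{-8R}\delta_u$. In both cases, \eqref{eq:pointwise} and \eqref{eq:gcd} show that the sum of $|\Cov(H_u,H_v)|$ over $v$ is $O(\phi(u)\delta_u)$.

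Each cell is close to $O(R^2)$ cells. By the Cauchy--Schwarz inequality, it remains to treat the case in which $\CS$ is a single cell $(i,j)$, and to show that the variance is then $O(R^4X\delta)$, where $X=\sum_{u\in\CS}\phi(u)$ and $\delta=2^j$. By Parseval's identity, this variance is
\[
\frac2{\pi^2}\sum_{n\ge1}\frac{P_n(n)^2}{n^2},\qquad\text{where}\quad P_n(y)=\sum_{u\in\CS}c_u(n)\sin(2\pi y\delta_u).
\]
Let $Y=2^{4R}/\delta$. By \eqref{eq:abs} and \eqref{eq:gcd}, the terms $n>Y$ contribute
\[
\ll\sum_{u,v}\sum_d\frac{|\gamma_{u,v}(d)|}d\sum_{l>Y/d}\frac1{l^2}\ll\frac{4^R}Y\sum_{u,v}\gcd(u,v)\ll X\delta .
\]
For $N\le n<2N$ we use, as in Gallagher's proof of the large sieve \cite{Gallagher}, the inequality
\[
P_n(n)^2\le\int_N^{2N}\Big(\frac{P_n(y)^2}N+2|P_n(y)P_n'(y)|\Big)\dee y .
\]
For each $y\in[N,2N]$, Lemma \ref{lem:sieve} gives
\[
\sum_{n<2N}P_n(y)^2\ll R^3NX\min\{1,N\delta\}^2\qquad\text{and}\qquad\sum_{n<2N}P_n'(y)^2\ll R^3NX\delta^2 .
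\]
So the range $N\le n<2N$ contributes $O(R^3X\delta\min\{1,N\delta\})$ to the variance. Summing over the powers of two $N\le Y$ gives $O(R^4X\delta)$.
\end{proof}

\section{Proof of Proposition \ref{prop:few}}\label{sec:few}

Put $T=Z^{\log\log Z}$ and $\eta=2/\log Z$, so that $T^\eta=(\log Z)^2$. Let $\delta_q=\psi(q)/q$. Factor $q,r\in\CS$ as $q=uq'$ and $r=vr'$, where $u,v$ are $T$-smooth and $q',r'$ are $T$-rough. Call the pair $(q,r)$ \emph{good} if
\[
\sum_{p\mid q'r'/\gcd(q',r')^2}p^{-\eta}\le1,
\]
and \emph{bad} otherwise. This depends only on $(q',r')$, and the diagonal pairs are good. Let $E_{q,r}$ be the function $E_h$ of Lemma \ref{lem:cov} for intervals of radii $\delta_q$ and $\delta_r$. The variance to be bounded is
\begin{equation}\label{eq:split}
m+\sum_{(q,r)\text{ good}}\sum_d\gamma_{q,r}(d)E_{q,r}(d)+\sum_{(q,r)\text{ bad}}\Cov(\un_{\CA_q},\un_{\CA_r}).
\end{equation}

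\subsection{The bad pairs}
Following \cite{KMY}, write
\[
D=\frac{\max\{r\psi(q),q\psi(r)\}}{\gcd(q,r)},\qquad L_t=\sum_{\substack{p\mid qr/\gcd(q,r)^2\\p>t}}\frac1p,\qquad\omega_t=\sum_{\substack{p\mid qr/\gcd(q,r)^2\\p\le t}}1 .
\]
We need three known estimates. Let $t\ge1$. If $q\ne r$, then $\CA_q\cap\CA_r$ is empty unless $D\ge1/2$, in which case
\begin{align}
\lambda(\CA_q\cap\CA_r)&\ll\lambda(\CA_q)\lambda(\CA_r)e^{L_D},\label{eq:PV}\\
\lambda(\CA_q\cap\CA_r)&\le\lambda(\CA_q)\lambda(\CA_r)e^{2L_t}\Big(1+O\Big(\frac{2^{\omega_t}\log(4D)}D\Big)\Big).\label{eq:KMY-overlap}
\end{align}
The first bound is due to Pollington and Vaughan \cite{PV} (see \cite[Lemma 5.2]{KMY}), and the second is \cite[Lemma 5.1]{KMY}. Moreover, \cite[Proposition 7.3]{KMY} with $\eps=1/2$, $\kappa=1/10$, $C=2$ and $y=t$ states that
\begin{equation}\label{eq:KMY-bilinear}
\sum_{\substack{q,r\in\CS\\D\le t,\ \omega_t\ge(\log t)/10}}\lambda(\CA_q)\lambda(\CA_r)\ll t^{-3/2}m^{3/2}.
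\end{equation}

Let $t_j=T^{2^j}$. A pair with $\omega_{t_j}<(\log t_j)/10$ for all $j\ge1$ is good, since
\[
\sum_{j\ge1}t_{j-1}^{-\eta}\log t_j=\sum_{j\ge1}\frac{2^j\log T}{(\log Z)^{2^j}}\le1
\]
for large $Z$. So for each bad pair there is a largest $j\ge1$ with $\omega_{t_j}\ge(\log t_j)/10$. For $i\ge j$ we then have
\[
L_{t_i}\le\sum_{l>i}\frac{\log t_l}{t_{l-1}}\ll\frac{\log t_i}{t_i}.
\]
In particular, $e^{L_D}\ll\log t_j$ by Mertens' theorem. By \eqref{eq:PV} and \eqref{eq:KMY-bilinear}, the bad pairs with $D\le t_j$ contribute to \eqref{eq:split} at most
\[
O\Big(m^{3/2}\sum_{j\ge1}t_j^{-3/2}\log t_j\Big)=O(1/Z).
\]
If $D>t_j$, choose $i>j$ with $t_{i-1}<D\le t_i$. Then $2^{\omega_{t_i}}\le t_i^{1/10}\le D^{1/5}$. Hence \eqref{eq:KMY-overlap} with $t=t_i$ bounds the covariance from above by $O(\lambda(\CA_q)\lambda(\CA_r)D^{-1/2})$. As $D>T^2$, these pairs contribute at most $O(m^2/T)=O(1/Z)$.

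\subsection{The good pairs}
For a $T$-rough integer $q'$ and $i\in\Z$, let $\CS_i(q')$ be the set of $T$-smooth $u$ with $uq'\in\CS$ and $2^i\le\delta_{uq'}<2^{i+1}$. Let
\[
m_i(q')=2^i\sum_{u\in\CS_i(q')}\phi(u),\qquad\text{so that}\qquad\sum_i\sum_{q'}\phi(q')m_i(q')\le m .
\]
By multiplicativity, the middle term of \eqref{eq:split} equals
\[
\sum_{i,j}\ \sum_{(q',r')\text{ good}}\ \sum_t\gamma_{q',r'}(t)\,\CK_{i,j}(q',r';t),
\]
where
\[
\CK=\CK_{i,j}(q',r';t)=\sum_{u\in\CS_i(q')}\ \sum_{v\in\CS_j(r')}\ \sum_d\gamma_{u,v}(d)E_{uq',vr'}(dt).
\]
Put $M=(m_i(q')m_j(r'))^{1/2}$. We claim that
\begin{equation}\label{eq:three}
|\CK|\ll M\min\big\{R^6,\ 16^R2^{-|i-j|/2},\ 16^RtM\big\}.
\end{equation}

For the first bound, consider the function of Lemma \ref{lem:few} with denominators $u\in\CS_i(q')$ and radii $t\delta_{uq'}$, and the one with denominators $v\in\CS_j(r')$ and radii $t\delta_{vr'}$. By Lemma \ref{lem:cov}, their covariance is $t(\CK+O(M))$. By Lemma \ref{lem:few} and the Cauchy--Schwarz inequality, it is $O(R^6tM)$.

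For the second bound, \eqref{eq:E} and \eqref{eq:abs} give $|\CK|\ll4^R2^{\min\{i,j\}}\sum_{u,v}\gcd(u,v)$. The kernel $\gcd(u,v)=\sum_{d\mid u,\,d\mid v}\phi(d)$ is positive semidefinite, and \eqref{eq:gcd} shows that
\[
\sum_{u_1,u_2\in\CS_i(q')}\gcd(u_1,u_2)\ll4^R2^{-i}m_i(q').
\]
So the Cauchy--Schwarz inequality gives the claim.

For the third bound, \eqref{eq:E} and \eqref{eq:abs} give $|\CK|\ll4^Rt2^{i+j}\sum_{u,v}uv$, because $d\le\operatorname{lcm}(u,v)$. By \eqref{eq:gcd}, this is at most $16^RtM^2$. This proves \eqref{eq:three}.

Let $\theta_l=\min\{R^6,16^R2^{-|l|/2}\}^{1-\eta}$, so that $\sum_{l\in\Z}\theta_l\ll R^7$. Since $16^{R\eta}\ll1$, a weighted geometric mean of the bounds in \eqref{eq:three} gives
\[
|\CK|\ll\theta_{i-j}\,t^\eta M^{1+\eta}.
\]
For good pairs, \eqref{eq:abs-eta} shows that $\sum_t|\gamma_{q',r'}(t)|t^\eta\ll G_\eta(q',r')$. Put $b_i=m_i^{(1+\eta)/2}$. The kernel $G_\eta$ has non-negative entries and is positive semidefinite. So the middle term of \eqref{eq:split} is
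\begin{equation}\label{eq:good}
\ll\sum_{i,j}\theta_{i-j}\sum_{q',r'}G_\eta(q',r')b_i(q')b_j(r')\ll R^7\sum_i\|b_i\|_\eta^2 .
\end{equation}

Every $u$ is at most $T^R$, so the non-zero values of $m_i$ lie in $[2^i,2^iT^{2R}]$. Cover this range by $O(R\log\log Z)$ disjoint intervals $[V,e^{1/\eta}V)$. Let $b$ be the restriction of $b_i$ to those $q'$ for which $m_i(q')$ lies in one such interval, and let $m'$ be the sum of $\phi(q')m_i(q')$ over these $q'$. By \eqref{eq:bilinear},
\[
\|b\|_\eta^2\ll\big(V^\eta m'\big)^{1-\eta}\big(V^{(\eta-1)/2}m'\big)^{2\eta}=(m')^{1+\eta}\ll m',
\]
because $m'\le Z^3$. Hence $\|b_i\|_\eta^2\ll R(\log\log Z)\sum_{q'}\phi(q')m_i(q')$, and \eqref{eq:good} is $O(mR^8\log\log Z)$. This proves Proposition \ref{prop:few}, and with it Theorems \ref{thm:variance} and \ref{thm:upper}.

\section{Optimality of the exponent $3/2$ in Theorem \ref{thm:upper}}\label{sec:optimal}

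We now prove Theorem \ref{thm:lower}. Let $g:\T\to\R$ equal $1/2$ on $(-1/4,1/4)$ and $-1/2$ elsewhere. The analytic input is the following proposition.

\begin{proposition}\label{prop:block}
There is $c>0$ such that, for every large $Y$, there are $n\ge1$ and distinct vectors $\nu_1,\dots,\nu_M\in\Z_{\ge0}^n$, with $1\le M\le Y/(\log Y)^2$, for which
\begin{equation}\label{eq:block}
\max_{I\le M}\Big|\sum_{i\le I}g(\nu_i\cdot x+\beta)\Big|\ge c\,\frac{Y^{1/2}\log Y}{(\log\log Y)^3}
\end{equation}
on a set of $(x,\beta)\in\T^n\times\T$ of measure at least $cM/Y$.
\end{proposition}

Recall the Rademacher--Menshov inequality \cite{KS}: for $K\ge2$ orthogonal functions $f_k$,
\begin{equation}\label{eq:RM}
\Big\|\max_{I\le K}\Big|\sum_{k\le I}f_k\Big|\Big\|_2^2\ll(\log K)^2\sum_{k\le K}\|f_k\|_2^2 .
\end{equation}
Menshov showed that it is sharp by means of a discrete Hilbert transform. Karagulyan \cite{Karagulyan} proved its sharpness in $L^2$ for rearranged trigonometric systems, using the directional Hilbert transform, and Lewko \cite{Lewko} treated the Walsh system. We need equal coefficients and a single level set, so we build an analogue of the directional Hilbert transform over $\F_3$. Its multiplier is written as a product of determinants, in the manner of Valiant \cite{Valiant}.

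We write $e_3(x)=e(x/3)$, and we order $\F_3^J$ lexicographically with $0<1<2$.

\begin{lemma}[A model over $\F_3$]\label{lem:model}
Let $J\ge1$, let $r$ be the least integer with $3^r\ge4J$, and put $s=2r+2$ and $n=2Js^2$. There are sets $\CX,\Xi\subset\F_3^n$ of the same density $\rho\in(0,(2/3)^J]$, maps $\theta':\CX\to\F_3^J$ and $\theta:\Xi\to\F_3^J$, and a function $b$ of modulus $1$ on $\CX$, such that the numbers
\[
z_\xi=3^{-n}\sum_{\substack{x\in\CX\\ \theta'(x)>\theta(\xi)}}b(x)e_3(\xi\cdot x)
\]
satisfy $\sum_{\xi\in\Xi}|z_\xi|\ge J\rho3^{n/2}/12$.
\end{lemma}

\begin{proof}
For $k\in\F_3^J$, set $k_l=0$ when $l>J$. Given $l\le J$, let $y_1,\dots,y_s$ be the elements
\[
k_l,\quad1-k_l,\quad1\pm k_{l+1},\quad\dots,\quad1\pm k_{l+r}.
\]
Let $A_l(k)$ be the $s\times s$ matrix with ones on the diagonal, $y_1,\dots,y_{s-1}$ just above it, $-y_s$ in the bottom left corner, and zeros elsewhere. As $s$ is even, we have in $\F_3$
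\begin{equation}\label{eq:det}
\det A_l(k)=1+y_1\cdots y_s=\begin{cases}-1&\text{if }k_l=-1\text{ and }k_{l+1}=\dots=k_{l+r}=0,\\1&\text{otherwise.}\end{cases}
\end{equation}

Let $\CR$ be the product of $J$ copies of the ring of $s\times s$ matrices over $\F_3$. Let $\tr:\CR\to\F_3$ be the sum of the traces, and let $\chi:\CR^\times\to\{\pm1\}\subset\R$ be the product of the determinants. The density $\rho$ of $\CR^\times$ in $\CR$ is at most $(2/3)^J$. The element $A(k)=(A_l(k))_{l\le J}$ is always a unit, and we put $\sigma(k)=\chi(A(k))$. We can write $A(k)=A^{(0)}+\sum_{j=1}^Jk_jA^{(j)}$. Here $A^{(1)},\dots,A^{(J)}$ are linearly independent, because each $k_l$ is an entry of $A(k)$. The trace form is non-degenerate, so the linear map
\[
\pi:\CR\to\F_3^J,\qquad\pi(u)=\big(\tr(uA^{(j)})\big)_{1\le j\le J},
\]
is surjective.

Identify $\CR^2$ with $\F_3^n$, and linear forms with vectors. Let $\CX$ consist of the points $x=(uy,y)$ with $u\in\CR$ and $y\in\CR^\times$, and put
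\[
\theta'(x)=\pi(u),\qquad b(x)=\chi(y)e_3\big(\tr(uA^{(0)})\big).
\]
Let $\Xi$ consist of the forms $\xi:(x_1,x_2)\mapsto\tr(atx_2-ax_1)$ with $t\in\CR$ and $a\in\CR^\times$, and put $\theta(\xi)=\pi(t)$. Then $\xi\cdot x=\tr((t-u)ya)$. Into the definition of $z_\xi$ we insert
\[
\un_{\pi(u)>\pi(t)}=3^{-J}\sum_{k\in\F_3^J}\ \sum_{v'>\pi(t)}e_3\big(k\cdot(\pi(u)-v')\big).
\]
The sum over $u$ then forces $ya=A(k)$, and so $\chi(y)=\chi(a)\sigma(k)$. We obtain
\[
|z_\xi|=3^{-n/2}\big|H(\pi(t))\big|,\qquad\text{where}\quad H(v)=3^{-J}\sum_k\sigma(k)\sum_{v'>v}e_3\big(k\cdot(v-v')\big).
\]
It remains to show that the mean value of $|H|$ on $\F_3^J$ is at least $J/12$.

Sort the vectors $v'$ by the first index $l$ at which they differ from $v$. Summing over the later coordinates forces $k_j=0$ for all $j>l$. If $\mathbb E_l$ denotes the average over such $k$, then
\[
H(v)=\sum_{l\le J}\ \sum_{1\le d\le2-v_l}\mathbb E_l\,\sigma(k)e_3(-dk_l).
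\]
The terms $d=1$ and $d=2$ are complex conjugates, so
\[
-\Im H(v)=\sum_{l:\ v_l=1}\mathbb E_l\,\sigma(k)\sin(2\pi k_l/3).
\]
Fix $k_l=\pm1$. By \eqref{eq:det}, we have $\sigma(k)=k_l$ unless $k_1,\dots,k_{l-1}$ contain $r$ consecutive zeros. This exception has probability at most $J3^{-r}\le1/4$. So each term of the last sum is at least $\frac23\cdot\frac{\sqrt3}2\cdot\frac12>\frac14$. On average over $v$ there are $J/3$ terms, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
Apply Lemma \ref{lem:model} with $J=\lfloor c_0\log Y/(\log\log Y)^3\rfloor$. As $n\ll J(\log J)^2$, we have $(3n^3)^n\le Y$ if the constant $c_0>0$ is small enough. So we can choose integers $L_1,\dots,L_n\ge n^3$ with
\[
Y/2\le3^nL_1\cdots L_n\le Y .
\]

We pass to the torus with the help of quadratic phases, the classical source of flat polynomials. Write each point of $\T^n$ as $x/3+y$, with $x\in\{0,1,2\}^n$ and $y\in[0,1/3)^n$. The points with $x\in\CX$ form a set $\widetilde\CX$ of measure $\rho$. On this set, define
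\[
\tilde\theta(x/3+y)=\theta'(x),\qquad\tilde b(x/3+y)=b(x)\prod_{j\le n}e(-9L_jy_j^2/2).
\]
Let $\CN$ be the set of integer vectors $\nu\in\prod_j[0,3L_j)$ whose reduction $\xi$ modulo $3$ lies in $\Xi$. Then $\#\CN\le\rho Y$. For $\nu\in\CN$, put $\theta(\nu)=\theta(\xi)$ and
\[
\tilde z_\nu=\int_{\widetilde\CX\cap\{\tilde\theta>\theta(\nu)\}}\tilde b(x)e(\nu\cdot x)\dee x=z_\xi\prod_{j\le n}I_{L_j}(\nu_j),
\]
where $I_L(v)=3\int_0^{1/3}e(vy-9Ly^2/2)\dee y$. Let $0<v<3L$. Completing $I_L(v)$ to a Fresnel integral and integrating the two tails by parts, we get
\[
|I_L(v)|=L^{-1/2}+O\Big(\frac1v+\frac1{3L-v}\Big).
\]
So the sum of $|I_L(v)|$ over a residue class modulo $3$ in $[0,3L)$ is at least $L^{1/2}-O(\log L)$. For $L\ge n^3$ and large $n$, this is at least $(1-1/n)L^{1/2}$. Therefore
\[
\sum_{\nu\in\CN}|\tilde z_\nu|\gg J\rho Y^{1/2}.
\]
Some subset $\{\nu_1,\dots,\nu_M\}$ of $\CN$ satisfies $|\sum_i\tilde z_{\nu_i}|\ge\frac14\sum_{\nu\in\CN}|\tilde z_\nu|$. We number it so that $\theta(\nu_i)$ is non-decreasing. Note that $1\le M\le\rho Y\le Y/(\log Y)^2$.

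Let
\[
S(x,\beta)=\max_{v\in\F_3^J}\Big|\sum_{i:\ \theta(\nu_i)<v}g(\nu_i\cdot x+\beta)\Big|,
\]
which is at most the left-hand side of \eqref{eq:block}. Since $\int_\T g(y+\beta)e(-\beta)\dee\beta=e(y)/\pi$, the choice $v=\tilde\theta(x)$ shows that
\[
\int_{\widetilde\CX\times\T}S\ge\frac1\pi\Big|\sum_i\tilde z_{\nu_i}\Big|\ge2c_1J\rho Y^{1/2}
\]
for an absolute constant $c_1>0$. Hence the set $\CE=\{S\ge c_1JY^{1/2}\}$ satisfies $\int_\CE S\ge c_1J\rho Y^{1/2}$. On the other hand, the functions $g(\nu_i\cdot x+\beta)$ are pairwise independent and have mean zero. Grouping them by the value of $\theta(\nu_i)$ and applying \eqref{eq:RM} with $K=3^J$ gives $\int S^2\ll J^2M\le J^2\rho Y$. By the Cauchy--Schwarz inequality, the measure of $\CE$ is $\gg\rho\ge M/Y$.
\end{proof}

The next lemma allows us to prescribe the order in which these frequencies enter $N(\alpha;Q)$.

\begin{lemma}[Prescribing the size of the denominators]\label{lem:order}
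Let $P\in\N$ and $0<\eps<1$, and let $n_1,\dots,n_M$ be distinct non-negative multiples of $P$. There are integers $z_0>z_1>\dots>z_M\ge1$ and arbitrarily large integers $\ell\equiv1\pmod P$ with the following property. For each $i$, a proportion at least $1-\eps$ of the residues $a$ modulo $\ell_i=\ell+n_i$ satisfy
\[
2z_i<\gcd(a,\ell_i)\le z_{i-1}.
\]
\end{lemma}

\begin{proof}
Let $z_M=P+\max_in_i$. Given $z_i$, let $P_i$ be a product of distinct primes exceeding $2z_i$ with $\phi(P_i)/P_i<\eps/2$, and put $z_{i-1}=\lceil4MP_i/\eps\rceil$. The numbers $P,P_1,\dots,P_M$ are pairwise coprime. Let $\Pi$ be their product, and take $\ell$ in the class modulo $\Pi$ defined by
\[
\ell\equiv1\pmod P,\qquad\ell\equiv-n_i\pmod{P_i}\quad(1\le i\le M).
\]
No prime factor of $P_j$ divides $n_i-n_j$ when $i\ne j$, so $\gcd(\ell_i,\Pi)=P_i$.

If $\gcd(a,\ell_i)\le2z_i$, then $a$ is coprime to $P_i$. This happens for a proportion less than $\eps/2$ of the residues. The proportion with $\gcd(a,\ell_i)>z_{i-1}$ is at most
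\[
\tau_i(\ell)=\sum_{d\mid\ell_i,\ d>z_{i-1}}\frac1d .
\]
Let $X$ be a large integer, and let $\ell$ run over the $X$ members of our class in $(\Pi X,2\Pi X]$. If $d$ divides some $\ell_i$, then $\gcd(d,\Pi)\le P_i$ and $d\le3\Pi X$. Hence $d\mid\ell_i$ for a proportion at most $P_i/d+1/X$ of these $\ell$. As $X\to\infty$, the mean value of $\sum_i\tau_i(\ell)$ is therefore at most
\[
\sum_i\frac{P_i}{z_{i-1}}+o(1)\le\frac\eps4+o(1).
\]
So for every large $X$, one of these $\ell$ has $\tau_i(\ell)\le\eps/2$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We define $\psi$ successively on ranges $[1,Q_1]$, $(Q_1,Q_2]$, \dots, and we write $\Psi_j=\Psi(Q_j)$. On $[1,Q_1]$, let $\psi=1/2$ at a large number of primes and $\psi=0$ elsewhere. Then $\Psi_1$ is large, and if the primes are large enough in terms of their number, $\Psi^*=\Psi$ on this range.

Suppose that $\psi$ has been defined up to $Q_j$. Apply Proposition \ref{prop:block} with
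\[
Y=Y_j=\Psi_j(\log\Psi_j)(\log\log\Psi_j).
\]
We obtain $M=M_j\le\Psi_j$ vectors $\nu_i\in\Z_{\ge0}^n$. Let $\Lambda_j$ be the right-hand side of \eqref{eq:block}. Let $P$ be the product of the primes up to $Z^{\log\log Z}$, where $Z=16+2\Psi_j$. We shall choose a small $\eps\le1/(2M)$ and then a large multiple $K$ of $P$. For large $K$, the integers
\[
n_i=\nu_i\cdot(K,K^2,\dots,K^n)
\]
are distinct multiples of $P$. Lemma \ref{lem:order} provides $z_0,\dots,z_M$ and $\ell$, and we may require $\ell$ to exceed $K^{n+1}$, $z_0Q_j$ and every $n_i$. Since $\ell\le\ell_i\le2\ell$, we have
\[
\CQ_i:=\{\ell_i/v:\ v\mid\ell_i,\ 2z_i<v\le z_{i-1}\}\subset[\ell/z_{i-1},\ \ell/z_i).
\]
So $\CQ_1,\dots,\CQ_M$ lie in disjoint intervals beyond $Q_j$, in increasing order. Put $Q_{j+1}=\ell$. Define $\psi(q)=q/(4\ell_i)$ for $q\in\CQ_i$, and $\psi(q)=0$ for the other $q\in(Q_j,Q_{j+1}]$.

The sets $\CA_q$ with $q\in\CQ_i$ are disjoint. Together they consist of the intervals of radius $1/(4\ell_i)$ about those fractions $a/\ell_i$ for which $2z_i<\gcd(a,\ell_i)\le z_{i-1}$. Hence
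\begin{equation}\label{eq:mass}
\frac{1-\eps}2\le\sum_{q\in\CQ_i}\lambda(\CA_q)\le\frac12,
\end{equation}
and, outside a set of $\alpha$ of measure at most $M\eps$,
\begin{equation}\label{eq:realise}
\sum_{q\in\CQ_i}\un_{\CA_q}(\alpha)=\frac12+g(\ell_i\alpha)\qquad\text{for all }i\le M .
\end{equation}
In particular, $M_j/4\le\Psi_{j+1}-\Psi_j\le M_j/2$, so $\Psi_j\to\infty$ and $\Psi_{j+1}\le2\Psi_j$. Every $q\in\CQ_i$ is coprime to $P$, so the identity $\Psi^*=\Psi$ persists up to $Q_{j+1}$.

Let $\CE_j$ be the set of $\alpha\in\T$ such that
\[
|N(\alpha;Q)-\Psi(Q)|\ge\Lambda_j/3\qquad\text{for some }Q\in[Q_j,Q_{j+1}].
\]
Suppose that $\alpha$ satisfies \eqref{eq:realise} and that the point $(x,\beta)=(K\alpha,\dots,K^n\alpha,\ell\alpha)$ satisfies \eqref{eq:block}. Then $\nu_i\cdot x+\beta=\ell_i\alpha$. By \eqref{eq:mass}, the function $N(\alpha;Q)-\Psi(Q)$ varies by at least $\Lambda_j-1$ on $[Q_j,Q_{j+1}]$, and so $\alpha\in\CE_j$.

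We now choose $\eps$ and $K$. Let $\CB\subset\T$ be a fixed set of positive measure. As $K\to\infty$ with $\ell>K^{n+1}$, every non-trivial integer combination of $K,\dots,K^n,\ell$ with fixed coefficients tends to infinity in absolute value. By the Riemann--Lebesgue lemma and Weyl's criterion, the point $(x,\beta)$ becomes equidistributed in $\T^{n+1}$ when $\alpha$ is uniformly distributed on $\CB$. The boundary of the set defined by \eqref{eq:block} has measure zero. Therefore
\begin{equation}\label{eq:independent}
\lambda(\CE_j\cap\CB)\ge\frac{cM_j}{2Y_j}\lambda(\CB),
\end{equation}
provided that $\eps$ is small enough and $K$ is large enough. We choose them so that \eqref{eq:independent} holds for each of the finitely many sets $\CB=\T\setminus\bigcup_{k\le i<j}\CE_i$ with $1\le k\le j$. (For sets of measure zero it is trivial.) This completes the definition of $\psi$.

We have
\[
\sum_j\frac{M_j}{Y_j}\ge\sum_j\frac{\Psi_{j+1}-\Psi_j}{\Psi_j(\log\Psi_j)(\log\log\Psi_j)}\ge\int_{\Psi_1}^\infty\frac{\mathrm dy}{y(\log y)(\log\log y)}=\infty .
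\]
By \eqref{eq:independent}, for every $k$ the complement of $\bigcup_{j\ge k}\CE_j$ has measure at most
\[
\prod_{j\ge k}\Big(1-\frac{cM_j}{2Y_j}\Big)=0 .
\]
So almost every $\alpha$ lies in infinitely many of the sets $\CE_j$. Finally, for $Q\in[Q_j,Q_{j+1}]$ we have $\Psi(Q)\asymp\Psi_j$, and thus
\[
\Lambda_j\asymp\frac{\Psi(Q)^{1/2}(\log\Psi(Q))^{3/2}}{(\log\log\Psi(Q))^{5/2}} .
\]
This proves Theorem \ref{thm:lower}.
\end{proof}

\end{document}
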